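\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fl}[1]{\langle #1\rangle}
\newcommand{\cur}[1]{\{\!\{#1\}\!\}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coeft}{coeft}
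\DeclareMathOperator{\depth}{depth}

\title[Residues, dualizing sheaves and dualizing complexes]{Residues along flags, dualizing sheaves and dualizing complexes over a Noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe by residues the dualizing sheaf of a generically smooth morphism of any relative dimension over a Noetherian base without embedded points. This extends Morrow's theorem on normal arithmetic surfaces. Normality, flatness, projectivity and excellence are not needed, and one flag for each divisor suffices. The same residues describe the whole dualizing complex of an arbitrary scheme of finite type over any base which has one. Over $\Spec\bZ$ or a discrete valuation ring this gives an arithmetic form of Yekutieli's residue complex.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\pi:X\to\Spec\cO_K$ be a normal, flat, projective curve over a Dedekind domain of characteristic zero with finite residue fields. Morrow \cite{M1} attached a residue map $\Res_{x,y}$ to each closed point $x$ on each curve $y\subset X$. He proved that the dualizing sheaf $\omega_\pi$ consists of the rational forms $\omega$ for which $\Res_{x,y}(f\omega)$ is integral for all $x\in y$ and $f\in\cO_{X,y}$. We extend this theorem to all dimensions, to arbitrary singularities and to general bases, and then from the dualizing sheaf to the dualizing complex.

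Section \ref{s:local} introduces the residues. Suitable coordinates carry a flag on $X$ to a standard flag on affine space. The completion along the standard flag is a ring of iterated Laurent series, such as
\[
K_s\cur{t_1}\cdots\cur{t_r}((t_{r+1}))\cdots((t_d)),
\]
and the residue is $(-1)^r$ times the coefficient of $(t_1\cdots t_d)^{-1}$.

In section \ref{s:comparison} we show that this coefficient computes an iterated coboundary map of Grothendieck's residual complex. It follows that the residues of differential forms do not depend on the coordinates.

Section \ref{s:sheaf} treats the dualizing sheaf $\omega_\pi=H^{-d}(\pi^!\cO_S)$. Call a point of $X$ \emph{horizontal} if it has codimension one in a generic fibre. Call it \emph{vertical} if it is the generic point of a $d$-dimensional component of a fibre $X_s$ with $\depth\cO_{S,s}=1$. Over a Dedekind base these are just the prime divisors of $X$.

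\begin{theorem}\label{t:intro1}
Let $S$ be a Noetherian scheme without embedded points. Let $\pi:X\to S$ be separated and of finite type, with fibres of dimension $\le d$, and smooth of relative dimension $d$ at the generic points of $X$. For each horizontal or vertical point $y$ choose one test flag $\xi(y)$ (definition \ref{d:test}). A rational $d$-form $\omega$ on an open set $U\subseteq X$ belongs to $\omega_\pi(U)$ if and only if
\begin{align*}
\Res_{\xi(y)}(f\omega)&=0&&\text{for all horizontal }y\in U\text{ and }f\in\cO_{X,y},\\
\Res_{\xi(y)}(f\omega)&\in\hat\cO_{S,\pi(y)}&&\text{for all vertical }y\in U\text{ and }f\in\cO_{X,y}.
\end{align*}
\end{theorem}

The first condition guarantees that the residues in the second are defined. Over a Dedekind base the two conditions merge into Morrow's formula, which therefore holds in every dimension and characteristic, without normality (corollary \ref{c:dedekind}).

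In section \ref{s:complex} the morphism $\pi$ is arbitrary, and $S$ carries a residual complex $\cK_S=\bigoplus_sE(s)$. For each $x\in X$ we define a module $\cR(x)$ of \emph{residue systems}. These are families of functionals $\phi_\xi$ on $\cO_{X,x}$, indexed by the admissible flags $\xi$ with top $x$, and given by Laurent coefficients.

\begin{theorem}\label{t:intro2}
Let $\pi:X\to S$ be any separated morphism of finite type. The graded sheaf $\cR_X=\bigoplus_x\cR(x)$ has exactly one $\cO_X$-linear differential $\delta$ such that
\[
(\delta_{x,y}\phi)_\xi=\phi_{\fl{\xi,x}}|_{\cO_{X,y}}
\]
whenever $\xi$ has top $y$ and $\fl{\xi,x}$ is admissible. The resulting complex is canonically isomorphic to the residual complex representing $\pi^!\cK_S$. If $\dim S\le1$, the displayed formula gives every component of $\delta$. In general the other components are given by a finite recursion.
\end{theorem}

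\subsection{Earlier work on the dualizing sheaf}
Residues along flags are due to Parshin \cite{P}, Beilinson \cite{B} and Lomadze \cite{Lo}. Yekutieli \cite[Theorem 4.4.16]{Y1} used them to describe the dualizing sheaf of a variety over a perfect field, and Osipov \cite{O} studied a surface fibred over a curve. Morrow's sequel \cite{M2} treats the trace map of an arithmetic surface and outlines a framework for higher dimensions. Later arithmetic work, such as \cite{Liu,CD}, again concerns surfaces.

Over a general base, Kunz and Waldi \cite{KW} defined regular differential forms by traces to affine space. These were identified with the dualizing sheaf in \cite{HS}; see also \cite{NS}. We use this description, and we follow \cite{Y1,M1} in reducing to affine space by a trace. The new content of theorem \ref{t:intro1} is the construction of canonical residues along flags in this generality, and the criterion in terms of them.

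\subsection{Earlier work on the dualizing complex}
For schemes over a perfect field, Yekutieli \cite{Y1,Y2} built the residue complex from higher local fields. As recalled in \cite{M1}, he raised the problem of extending his results to schemes over a discrete valuation ring or $\bZ$. Theorem \ref{t:intro2} gives such a description for all schemes of finite type over these bases. The idea of viewing the residue complex as a dual of the completions along flags comes from his work. Comparisons of Parshin's residues with residues on local cohomology appear in \cite{Hu,SY}. Explicit residual complexes over general bases were constructed in \cite{Hg,Y3,LNS} by a different method, using local cohomology and smooth or formally smooth presentations.

Our results have two limitations. The definitions are elementary, but the proofs use Grothendieck duality, so we do not obtain a new proof of it. Also, over a base of dimension at least two, some components of $\delta$ are obtained only recursively.

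\subsection{Notation}
All schemes are Noetherian, and all $S$-schemes are separated and of finite type. The closure of a point $x$ is $\bar x$. If $x$ lies over $s\in S$, then $q(x)$ is the transcendence degree of $k(x)/k(s)$. A specialization $y\ne x$ of $x$ is \emph{immediate} if no point lies strictly between them. The dimension inequality \cite[Theorem 15.5]{Mat} gives
\begin{equation}\label{e:dim}
q(w)\le q(z)\quad\text{if $w\in\bar z$ and $\pi(w)$ is $\pi(z)$ or an immediate specialization of it.}
\end{equation}
A module over a local ring is \emph{discrete} if each element is killed by a power of the maximal ideal. A map out of a local ring is \emph{continuous} if it kills such a power.

\section{Local residues along flags}\label{s:local}

\subsection{Flags and completions}
A \emph{flag} on $X$ is a sequence $\xi=\fl{x_0,\dots,x_n}$ of distinct points with $x_{i-1}\in\bar x_i$. Its \emph{top} is $x_n$, and we put $\xi_i=\fl{x_0,\dots,x_i}$. Set $\cO_{X,\xi_0}=\hat\cO_{X,x_0}$, and let $\cO_{X,\xi_i}$ be the $\m_{x_i}$-adic completion of
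\[
\cO_{X,\xi_{i-1}}\otimes_{\cO_{X,x_{i-1}}}\cO_{X,x_i}.
\]
This is a Noetherian ring, faithfully flat over $\cO_{X,x_i}$. We use two standard properties (see \cite[\S3]{Y1}).

\begin{itemize}
\item[(C1)] If $M$ is a discrete $\cO_{X,x_i}$-module, then $M\otimes\cO_{X,\xi_i}=M\otimes\cO_{X,\xi_{i-1}}$.
\item[(C2)] If $g:Y\to P$ is finite and $\zeta$ is a flag on $P$, then $g_*\cO_Y\otimes\cO_{P,\zeta}=\prod_{g(\xi)=\zeta}\cO_{Y,\xi}$.
\end{itemize}
The first is immediate from the definition. The second follows by induction on the length of $\zeta$, since a finite algebra over an Artinian ring is the product of its localisations.

\begin{definition}
Let $\pi:X\to S$ be an $S$-scheme, let $\xi=\fl{x_0,\dots,x_n}$ be a flag, and put $s=\pi(x_n)$, $s_0=\pi(x_0)$.
\begin{enumerate}
\item $\xi$ is a \emph{fibre flag} if $s_0=s$ and $q(x_i)=i$ for all $i$. In this case put $r=0$.
\item $\xi$ is a \emph{mixed flag} if $s_0$ is an immediate specialization of $s$ and there is $0\le r<n$ with the following property: the points $x_0,\dots,x_r$ lie over $s_0$ with $q(x_i)=i$, and $x_{r+1},\dots,x_n$ lie over $s$ with $q(x_i)=i-1$.
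\end{enumerate}
A flag of either kind is \emph{admissible}.
\end{definition}

Every point is the top of a fibre flag, which can be chosen inside any given neighbourhood of the point. Over a Dedekind base, every chain of immediate specializations ending in a closed point of a fibre is admissible.

\subsection{The case of affine space}
Let $P=\bA^q_S$, with coordinates $t_1,\dots,t_q$. Write $\gamma_{s,j}$ for the generic point of $\{t_{j+1}=\dots=t_q=0\}\subseteq P_s$, and put $\gamma_s=\gamma_{s,q}$. An admissible flag made of such points is \emph{standard}. For a local ring $(R,\m)$ set
\[
\Lambda_r(R)=\varprojlim_N\,(R/\m^N)((t_1))\cdots((t_r)).
\]

\begin{lemma}\label{l:series}
Let $\zeta$ be a standard flag with top $\gamma_{s,j}$, and put $R=\cO_{S,s}$, $R_0=\cO_{S,s_0}$. Then
\[
\cO_{P,\zeta}/\m_s^N=\bigl(\Lambda_r(R_0)\otimes_{R_0}R/\m_s^N\bigr)((t_{r+1}))\cdots((t_j))[[t_{j+1},\dots,t_q]].
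\]
In particular $\cO_{P,\zeta}=\Lambda_q(R)$ for the standard fibre flag with top $\gamma_s$.
\end{lemma}
\begin{proof}
The completion at $\gamma_{s_0,0}$ is $\hat R_0[[t_1,\dots,t_q]]$. We move up the flag one step at a time. Modulo a power of the prime of the upper point, the local ring of $P$ at the lower point is one-dimensional with a single minimal prime. Localising at this prime amounts to inverting one element. That element is $t_i$ for a step from $\gamma_{s',i-1}$ to $\gamma_{s',i}$. For the step from $\gamma_{s_0,r}$ to $\gamma_{s,r}$ it is any element of $\m_{s_0}$ not vanishing at $s$. Inverting and completing at each step gives the formula.
\end{proof}

Suppose that $\zeta$ has top $\gamma_s$, and let $\pi\zeta$ denote the flag $\fl{s}$ or $\fl{s_0,s}$ below it. Write $\coeft$ for the coefficient of $(t_1\cdots t_q)^{-1}$. The lemma gives an $\cO_{S,\pi\zeta}$-linear map
\[
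\res_\zeta=(-1)^r\coeft:\cO_{P,\zeta}\to\cO_{S,\pi\zeta}.
\]
If $S$ is Dedekind and $\zeta$ is mixed, its source is the field
\[
K_{s_0}\cur{t_1}\cdots\cur{t_r}((t_{r+1}))\cdots((t_q))
\]
and its target is $K_{s_0}=\Frac\hat R_0$.

\subsection{Coordinates along a flag}
Let $\xi$ be an admissible flag with top $x$, and let $Z\subseteq X$ be a closed subset containing $x$. A tuple $t=(t_1,\dots,t_q)$ of functions near $x_0$ is \emph{adapted to $\xi$ on $Z$} if
\begin{itemize}
\item $t_j$ vanishes at $x_i$ whenever $q(x_i)<j$, and
\item $t:Z\to P=\bA^q_S$ is quasi-finite at $x_0$.
\end{itemize}
Then $t$ is quasi-finite on $Z$ at every $x_i$, so $q(t(x_i))=q(x_i)$ and $t(\xi)$ is a standard flag. When $Z=\bar x$ and $q=q(x)$ we simply say that $t$ is \emph{adapted to $\xi$}.

\begin{lemma}\label{l:coords}
Let $\Xi$ be a finite set of admissible flags with top $x$, contained in an affine open set $U$. Suppose that the fibres of $Z$ over the points $\pi(x_0)$, for $\xi\in\Xi$, have dimension $\le q$. Then some $t\in\cO(U)^q$ is adapted on $Z$ to every $\xi\in\Xi$. The hypothesis holds for $Z=\bar x$ and $q=q(x)$.
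\end{lemma}
\begin{proof}
Let $F$ be the union of these fibres of $Z\cap U$. Suppose that $t_{j+1},\dots,t_q$ have been chosen so that $q(w)\le j$ for all $w\in F\cap V(t_{j+1},\dots,t_q)$. Only finitely many of these $w$ have $q(w)=j$. By \eqref{e:dim}, none of those is a specialization of a member $z$ of one of the flags with $q(z)<j$. Prime avoidance therefore gives $t_j$ vanishing at all such $z$ and at none of those $w$. At the end of this descending induction $F\cap V(t)$ is finite, which gives quasi-finiteness. The last assertion follows from \eqref{e:dim}.
\end{proof}

Let $t$ be adapted to $\xi$, and put $\zeta=t(\xi)$. Apply Zariski's main theorem to an infinitesimal thickening of $\bar x$: near $x_0$, it is open in a scheme finite over an open part of $P$. By (C2), the ring $\cO_{X,\xi}/\m_x^N$ is then a direct factor of
\[
\cO_{X,x}/\m_x^N\otimes_{\cO_{P,\gamma_s}}\cO_{P,\zeta}.
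\]
Any continuous $\cO_{P,\gamma_s}$-linear map $\lambda:\cO_{X,x}\to M$ can therefore be extended linearly and restricted to this factor. We denote the result by
\begin{equation}\label{e:lambda}
\lambda_\xi:\cO_{X,\xi}\to M\otimes\cO_{P,\zeta}.
\end{equation}

\section{Residues as iterated coboundary maps}\label{s:comparison}

\subsection{Residual complexes}
In this section $S$ has a dualizing complex, and so a residual complex $\cK_S$. This is a bounded complex with coherent cohomology whose underlying sheaf is $\bigoplus_sE(s)$. Here $E(s)$ is an injective hull of $k(s)$, regarded as a constant sheaf on $\bar s$. We write $-\dim s$ for the degree of $E(s)$; the function $\dim$ drops by one under immediate specialization.

We use the following facts from \cite[VI, VII]{RD} and \cite[Chapter 3]{C}. See also \cite{Lip,LNS}.

\begin{itemize}
\item[(D1)] Each $S$-scheme $\pi:X\to S$ has a residual complex $\cK_X=\bigoplus_x\cK_X(x)$ representing $\pi^!\cK_S$, compatibly with composition and with open immersions. One has $\dim x=\dim\pi(x)+q(x)$. The differential has components $\delta_{x,y}$ for $y$ an immediate specialization of $x$. The endomorphism ring of $\cK_X$, as a complex or in the derived category, is $\Gamma(X,\cO_X)$.
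\item[(D2)] An $S$-morphism $g:Y\to P$ has an $\cO_P$-linear graded trace $\Tr_g:g_*\cK_Y\to\cK_P$, which is transitive in $g$ and local on $Y$. It maps $\cK_Y(x)$ to $\cK_P(g(x))$, and it is zero there unless $x$ is closed in its fibre. It is a map of complexes if $g$ is proper. If $g$ is finite, it induces $g_*\cK_Y\cong\mathcal Hom(g_*\cO_Y,\cK_P)$.
\item[(D3)] If $p$ is smooth of relative dimension $q$, there is a natural isomorphism $(p^*(-)\otimes\Omega^q_p)[q]\cong p^!$.
\end{itemize}
Suppose that $x$ is closed in its fibre under $g$. Applying (D2) and Zariski's main theorem to thickenings of $\bar x$ gives
\begin{equation}\label{e:cts}
\cK_Y(x)\cong\Hom^{\rm cts}_{\cO_{P,g(x)}}\bigl(\cO_{Y,x},\cK_P(g(x))\bigr),\qquad\theta\mapsto\bigl(f\mapsto\Tr_g(f\theta)\bigr).
\end{equation}

For an admissible flag $\xi=\fl{x_0,\dots,x_n}$ on $X$, define
\[
\rho_\xi=\Tr_\pi\circ\,\delta_{x_1,x_0}\circ\dots\circ\delta_{x_n,x_{n-1}}:\cK_X(x_n)\to E(s_0).
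\]
We extend $\rho_\xi$ to $\cK_X(x_n)\otimes\cO_{X,\xi}$. By (C1), the $i$-th step extends to
\[
\cK_X(x_i)\otimes\cO_{X,\xi_i}=\cK_X(x_i)\otimes\cO_{X,\xi_{i-1}}\xrightarrow{\ \delta\otimes1\ }\cK_X(x_{i-1})\otimes\cO_{X,\xi_{i-1}},
\]
and at the bottom $\cK_X(x_0)\otimes\hat\cO_{X,x_0}=\cK_X(x_0)$.

\begin{lemma}\label{l:nondeg}
If $\theta\in\cK_X(x_n)$ satisfies $\rho_\xi(f\theta)=0$ for all $f\in\cO_{X,x_n}$, then $\theta=0$.
\end{lemma}
\begin{proof}
Every non-zero submodule of $\cK_X(x_n)$ contains the socle, so it suffices to show that $\rho_\xi$ is non-zero on the socle. For $n=0$ this follows from \eqref{e:cts}.

For $n>0$, give $Z=\bar x_n$ its reduced structure; the socle is $\cK_Z(x_n)$. The cokernel of $\cK_Z(x_n)\to\cK_Z(x_{n-1})$ is a cohomology module of $\cK_Z$ at $x_{n-1}$, so it is finitely generated over the one-dimensional local domain $\cO_{Z,x_{n-1}}$. It is also divisible, being a quotient of an injective module. Hence it is zero. The image of the socle of $\cK_X(x_n)$ therefore contains the socle of $\cK_X(x_{n-1})$, and induction applies.
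\end{proof}

\begin{lemma}\label{l:funct}
Let $g:Y\to P$ be an $S$-morphism and $\xi$ an admissible flag on $Y$ with top $x$. Suppose that $g|_{\bar x}$ is quasi-finite at $x_0$, and put $\zeta=g(\xi)$. Then $\cK_Y(x)\otimes_{\cO_Y}\cO_{Y,\xi}$ is a direct summand of $\cK_Y(x)\otimes_{\cO_P}\cO_{P,\zeta}$, and on this summand
\[
\rho_\xi=\rho_\zeta\circ(\Tr_g\otimes1).
\]
\end{lemma}
\begin{proof}
The module $\cK_Y(x)$ is the union of the $\cK_Z(x)$, where $Z$ runs over the closed subschemes with support $\bar x$. Replacing $Y$ by such a $Z$ and using Zariski's main theorem, we may assume that $g$ is finite. The first assertion then follows from (C2).

Write $\zeta=\fl{z_0,\dots,z_n}$. Since $\Tr_g$ is a map of complexes,
\[
\delta_{z_i,z_{i-1}}\Tr_g=\sum_{g(x')=z_{i-1}}\Tr_g\delta_{x_i,x'}\qquad\text{on }\cK_Y(x_i).
\]
Tensor this identity with $\cO_{P,\zeta_{i-1}}$, and restrict it to the summand $\cK_Y(x_i)\otimes\cO_{Y,\xi_{i-1}}$. The map $\delta_{x_i,x'}$ is $\cO_Y$-linear, so it sends this summand into $\cK_Y(x')\otimes\cO_{Y,\xi_{i-1}}$. That module is zero unless $x'=x_{i-1}$. Thus $\Tr_g\otimes1$ intertwines the $i$-th steps of $\rho_\xi$ and $\rho_\zeta$. Transitivity of the trace finishes the proof.
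\end{proof}

\subsection{The projective line}
Let $T$ be an $S$-scheme, and let $p:P\to T$ be smooth of relative dimension $q$ with irreducible fibres. Write $\gamma_\tau$ for the generic point of $P_\tau$. Since $\cK_P$ is a bounded complex of injectives, (D3) gives a quasi-isomorphism of complexes
\[
\iota:(p^*\cK_T\otimes\Omega^q_p)[q]\to\cK_P.
\]
Any such $\iota$ sends $p^*\cK_T(\tau)\otimes\Omega^q_p$ into $\cK_P(\gamma_\tau)$, because $\gamma_\tau$ is the only point of $p^{-1}(\bar\tau)$ in the relevant degree. Taking local cohomology at $\gamma_\tau$ shows that $\iota$ induces an isomorphism $\cK_T(\tau)\otimes\Omega^q_{p,\gamma_\tau}\cong\cK_P(\gamma_\tau)$.

Let $w$ be an immediate specialization of $\gamma_\tau$, and let $\alpha$ be a $q$-form regular at $w$. Since $\iota$ is a map of complexes,
\begin{equation}\label{e:regular}
\delta_{\gamma_\tau,w}\,\iota(m\otimes\alpha)=
\begin{cases}
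(-1)^q\,\iota(\delta_{\tau,\tau'}m\otimes\alpha)&\text{if }w=\gamma_{\tau'}\text{ for some }\tau',\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The next lemma is the classical residue formula (compare \cite[VII.1]{RD}). We prove it so as to be independent of sign conventions.

\begin{lemma}\label{l:line}
Let $P=\bP^1_T$, and let $0_\tau$ be the origin of $P_\tau$. One can choose $\iota$ so that, for all $\tau$ and all $m\in\cK_T(\tau)$,
\[
\Tr_p\delta_{\gamma_\tau,0_\tau}\,\iota(m\otimes t^{-j}dt)=\begin{cases}m&\text{if }j=1,\\0&\text{if }j\ge2.\end{cases}
\]
\end{lemma}
\begin{proof}
Start with any $\iota$. The only immediate specialization of $\gamma_\tau$ on the zero section is $0_\tau$.

Let $j\ge2$ and $\beta=\iota(m\otimes t^{-j}dt)$. The form $t^{-j}dt$ is regular away from the zero section. By \eqref{e:regular}, the components of $\delta\beta$ other than the one at $0_\tau$ lie at generic points of fibres, where the trace vanishes. Since $\Tr_p\delta\beta=\delta\Tr_p\beta=0$, the formula follows.

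For $j=1$, work over $\bA^1_T$ and put $a(m)=\iota(m\otimes dt/t)$ and $v(m)=\delta_{\gamma_\tau,0_\tau}a(m)$. Then \eqref{e:regular} says that $\delta a=v-a\delta$. Applying $\delta$ gives $\delta v=v\delta$. Hence $\Tr_p\circ\,v$ is an endomorphism of the complex $\cK_T$, so it is multiplication by some $u\in\Gamma(T,\cO_T)$.

Suppose that $u$ vanishes at $\tau$, and take $m\neq0$ in the socle of $\cK_T(\tau)$. An element of $k(\tau)(t)$ is the sum of a function regular at $0$ and a linear combination of the $t^{-j}$. So $\Tr_p\delta_{\gamma_\tau,0_\tau}$ kills every multiple of $\iota(m\otimes dt)$. This contradicts lemma \ref{l:nondeg} over the base $T$. Therefore $u$ is a unit, and we replace $\iota$ by $u^{-1}\iota$.
\end{proof}

\subsection{The residue formula}
Regard $(\bP^1_S)^q$ as a projective line over $(\bP^1_S)^{q-1}$, and continue down to $S$. Composing the normalised maps of lemma \ref{l:line} gives a quasi-isomorphism $\iota_q$ for $(\bP^1_S)^q\to S$. Using $\iota_q$ and $dt=dt_1\wedge\dots\wedge dt_q$, we identify
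\[
\cK_P(\gamma_s)=E(s)\otimes\cO_{P,\gamma_s},\qquad P=\bA^q_S.
\]

For a standard flag $\zeta$ with top $\gamma_s$, define
\[
\res^E_\zeta:E(s)\otimes\cO_{P,\zeta}\xrightarrow{\ 1\otimes\res_\zeta\ }E(s)\otimes\cO_{S,\pi\zeta}=E(s)\otimes\hat\cO_{S,s_0}\longrightarrow E(s_0).
\]
The last arrow is $m\otimes c\mapsto cm$ for a fibre flag, and $m\otimes c\mapsto c\,\delta_{s,s_0}m$ for a mixed flag.

\begin{lemma}\label{l:standard}
$\rho_\zeta=\res_\zeta^E$.
\end{lemma}
\begin{proof}
Write $\zeta=\fl{z_0,\dots,z_n}$ and argue by induction on $n$. The case $n=0$ is trivial.

Suppose first that $z_{n-1}=\gamma_{s_0}$, so that $\zeta$ is mixed with $r=q$. The source is then $E(s)\otimes\Lambda_q(\cO_{S,s_0})$. By \eqref{e:regular}, the first step of $\rho_\zeta$ sends $m\otimes h$ to $(-1)^q\delta_{s,s_0}m\otimes h$. The inductive hypothesis for the fibre flag $\zeta_{n-1}$ gives the result.

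Otherwise $z_{n-1}=\gamma_{s,q-1}$. Let $g:P\to P'=\bA^{q-1}_S$ be the projection, and put $\zeta'=g(\zeta_{n-1})$. Take $m\in E(s)$, killed by $\m_s^N$, and put $D=\cO_{P',\zeta'}/\m_s^N$. By lemma \ref{l:series},
\[
\cO_{P,\zeta}/\m_s^N=D((t_q)),\qquad\cO_{P,\zeta_{n-1}}/\m_s^N=D[[t_q]].
\]
Write $h\in D((t_q))$ as a finite sum $h^++\sum_{j\ge1}c_jt_q^{-j}$, with $h^+\in D[[t_q]]$ and $c_j\in D$.

The first step of $\rho_\zeta$ kills $m\otimes h^+$, by \eqref{e:regular}. It sends $m\otimes c_jt_q^{-j}$ to $\delta_{z_n,z_{n-1}}(m\otimes t_q^{-j})\otimes c_j$. Now apply lemma \ref{l:funct} to $g$ and $\zeta_{n-1}$. The direct summand in that lemma is the whole module, because $g$ is an isomorphism on $\{t_q=0\}$. Together with lemma \ref{l:line}, this gives
\[
\rho_\zeta(m\otimes h)=\rho_{\zeta'}(m\otimes c_1)=\res^E_{\zeta'}(m\otimes c_1)=\res^E_\zeta(m\otimes h).\qedhere
\]
\end{proof}

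\begin{proposition}\label{p:formula}
Let $\xi$ be an admissible flag on $X$ with top $x$ over $s$, and let $t$ be adapted to $\xi$. The rule $\lambda^\theta(f)=\Tr_t(f\theta)$ is a bijection from $\cK_X(x)$ to the set of continuous $\cO_{P,\gamma_s}$-linear maps $\cO_{X,x}\to E(s)\otimes\cO_{P,\gamma_s}$. Moreover,
\[
\rho_\xi(f\theta)=\res^E_{t(\xi)}\bigl(\lambda_\xi^\theta(f)\bigr)\qquad(f\in\cO_{X,x}).
\]
\end{proposition}
\begin{proof}
The bijection is \eqref{e:cts}. By \eqref{e:lambda}, $\lambda^\theta_\xi(f)$ is the image under $\Tr_t\otimes1$ of the element $\theta\otimes f$ of the summand $\cK_X(x)\otimes\cO_{X,\xi}$. Now apply lemmas \ref{l:funct} and \ref{l:standard}.
\end{proof}

\section{The dualizing sheaf in terms of residues}\label{s:sheaf}

In this section $\pi:X\to S$ satisfies the hypotheses of theorem \ref{t:intro1}. The base need not have a dualizing complex. We use the functor $\pi^!$ and its compatibility with flat base change as in \cite[Chapter 4]{Lip}. For proper $\pi$, the sheaf $\omega_\pi=H^{-d}(\pi^!\cO_S)$ is the $d$-dualizing sheaf used in \cite{M1}.

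Let $\Omega$ be the sheaf of rational $d$-forms. Thus $\Omega(U)=\bigoplus_\eta\Omega^d_{X/S,\eta}$, where $\eta$ runs over the generic points of $U$. By (D3), $\omega_{\pi,\eta}=\Omega_\eta$ at each such point.

\begin{definition}\label{d:test}
A point $y\in X$ is \emph{horizontal} if $\pi(y)$ is a generic point of $S$ and $q(y)=d-1$. It is \emph{vertical} if $\depth\cO_{S,\pi(y)}=1$ and $q(y)=d$. A \emph{test flag} for such a point is a fibre flag with top $y$. If $S$ is Dedekind, we allow any admissible flag with top $y$.
\end{definition}

\subsection{The affine situation}

\begin{lemma}\label{l:good}
For each admissible flag $\xi$ there is a tuple $t=(t_1,\dots,t_d)$ which is adapted to $\xi$ on $X$ and \'etale at all generic points of $X$ specializing to $x_0$.
\end{lemma}
\begin{proof}
We may assume that $d\ge1$. Lemma \ref{l:coords} gives a tuple adapted on $X$, and it stays adapted if its entries are multiplied by units of $\cO_{X,x_0}$.

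Let $\eta$ be a generic point specializing to $x_0$. The $t_j$ are non-zero in $k(\eta)$, because $t$ is quasi-finite at $\eta$. Choose an ideal $J\subseteq\m_{x_0}$ which is non-zero in $k(\eta)$ and zero in the local rings of the other generic points. Since $d(ah)=a\,dh+h\,da$, the forms $dh$ with $h\in J$ span $\Omega^1_{X/S}\otimes k(\eta)$. So we can choose $h_1,\dots,h_d\in J$ successively, making the forms $d\log t_j+d\log(1+h_j)$ linearly independent.

Replacing each $t_j$ by $t_j(1+h_j)$ makes $t$ \'etale at $\eta$, and changes nothing at the other generic points. Repeat this for each $\eta$.
\end{proof}

We call such coordinates \emph{good}. Choose an affine neighbourhood $U$ of $x_0$, lying over an affine open set $\Spec R\subseteq S$, on which $t$ is quasi-finite and generically \'etale. By Zariski's main theorem, $U$ is open in $\Spec A$ for some finite algebra $A$ over $B=R[t_1,\dots,t_d]$. Such open sets $U$ cover $X$. The ring $B$ has no embedded primes; let $Q$ be its total ring of fractions.

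Duality for finite maps and (D3) identify $\omega_\pi|_U$ with the sheaf associated to $\Hom_B(A,B)$. At the generic points $t$ is \'etale, and there the duality trace is the usual trace of forms (\cite[\S2.7]{C}, \cite{NS}). So on $U$ the natural map $\omega_\pi\to\Omega$ is the inclusion
\begin{equation}\label{e:KW}
\Hom_B(A,B)\subseteq\Hom_B(A,Q),
\end{equation}
where a form $\omega$ corresponds to the functional $\lambda^\omega$ with $\Tr(a\omega)=\lambda^\omega(a)\,dt$. This is the description of Kunz and Waldi.

\begin{lemma}\label{l:ass}
Every associated point of $\Omega/\omega_\pi$ is horizontal or vertical.
\end{lemma}
\begin{proof}
By \eqref{e:KW}, this sheaf embeds locally in $\Hom_B(A,Q/B)$. As a $B$-module, the latter embeds in a finite power of $Q/B$. An associated point $y$ therefore lies over an associated prime $\mathfrak q$ of $Q/B$. Since $Q/B$ is a union of modules isomorphic to $B/bB$, with $b$ a non-zero-divisor, we get $\depth B_{\mathfrak q}=1$.

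The map $R\to B$ is flat with regular fibres, so
\[
\depth B_{\mathfrak q}=\depth\cO_{S,\pi(y)}+d-q(y).
\]
The points of depth zero on $S$ are its generic points, and the lemma follows.
\end{proof}

\subsection{Residues of differential forms}
Let $\xi$ be a test flag for $y$, let $t$ be good coordinates, and put $\zeta=t(\xi)$ and $Q_\zeta=Q\otimes_B\cO_{P,\zeta}$. Tensor \eqref{e:KW} with $\cO_{P,\zeta}$, and take the factor belonging to $\xi$ in (C2). This gives compatible isomorphisms
\begin{equation}\label{e:completed}
\begin{aligned}
\omega_{\pi,y}\otimes\cO_{X,\xi}&\cong\Hom_{\cO_{P,\zeta}}(\cO_{X,\xi},\cO_{P,\zeta}),\\
\Omega_y\otimes\cO_{X,\xi}&\cong\Hom_{\cO_{P,\zeta}}(\cO_{X,\xi},Q_\zeta).
\end{aligned}
\end{equation}
Write $\lambda^\omega_\xi$ for the functional attached to $\omega\in\Omega_y$. Concretely, $\lambda^\omega_\xi(f)\,dt$ is the trace of $f\omega$ from $Q\otimes_B\cO_{X,\xi}$ down to $Q_\zeta$. We define $\Res_\xi(\omega)$ as a signed coefficient of $\lambda^\omega_\xi(1)$.

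\emph{Horizontal points.} By lemma \ref{l:series}, $\cO_{P,\zeta}=D[[t_d]]$ and $Q_\zeta=D((t_d))$, where $D$ is a ring of iterated series in $t_1,\dots,t_{d-1}$. Put
\[
\Res_\xi(\omega)=(-1)^r\coeft\lambda^\omega_\xi(1).
\]
This lies in $\cO_{S,\pi(y)}$ for a fibre flag, and in $K_{s_0}$ for a mixed flag.

\emph{Vertical points.} Put $R_s=\cO_{S,s}$, where $s=\pi(y)$. Then $\cO_{P,\zeta}=\Lambda_d(R_s)$. Say that $\omega$ is \emph{bounded at $y$} if $a\omega\in\omega_{\pi,y}$ for some non-zero-divisor $a\in R_s$. In that case $\lambda_\xi^\omega$ takes values in $\Lambda_d(R_s)\otimes\Frac R_s$, and we put
\[
\Res_\xi(\omega)=(-1)^d\coeft\lambda^\omega_\xi(1)\in\hat R_s\otimes_{R_s}\Frac R_s.
\]
If $\dim R_s=1$, every form is bounded. In general boundedness follows from the vanishing of the horizontal residues, as we show in theorem \ref{t:sheaf}.

\begin{proposition}\label{p:indep}
The map $\Res_\xi$ does not depend on the choice of good coordinates.
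\end{proposition}
\begin{proof}
First let $\xi'$ be a fibre flag with top $x$ over $s$, where $q(x)=d$, and let $\theta\in\omega_{\pi,x}$. If $t$ is adapted to $\xi'$ on $X$, then as in \eqref{e:completed} the element $\theta$ gives functionals
\[
\lambda^\theta:\hat\cO_{X,x}\to\hat\cO_{P,\gamma_s},\qquad\lambda^\theta_{\xi'}:\cO_{X,\xi'}\to\Lambda_d(\cO_{S,s}).
\]
We claim that $c(\xi',\theta)=\coeft\lambda^\theta_{\xi'}(1)\in\hat\cO_{S,s}$ is independent of $t$.

Flat base change to $\hat\cO_{S,s}$ alters neither the flag nor these completions. So we may assume that $S$ is the spectrum of a complete local ring. It then has a residual complex, which we shift so that its last term $E=E(s)$ is in degree zero. For $m\in E$, the maps $\cO_S\xrightarrow{m}E\to\cK_S$ induce
\[
\omega_{\pi,x}\to H^{-d}(\pi^!E)_x=H_x^{-d}(\pi^!E)\to H^{-d}_x(\pi^!\cK_S)=\cK_X(x).
\]
The first equality holds because $\pi^!E$ is supported on $X_s$, of which $x$ is a generic point. Write $m\theta$ for the image of $\theta$. Its definition involves no coordinates.

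Let $\iota$ be the isomorphism (D3) for $(\bP^1_S)^d$. By naturality of (D3) and of duality for the finite map $B\to A$,
\[
\Tr_t(f\cdot m\theta)=\iota\bigl(m\otimes\lambda^\theta(f)\,dt\bigr).
\]
By (D1) we have $\iota=u\iota_d$ for a global unit $u$ on $(\bP^1_S)^d$. Such a unit comes from $S$, and it does not depend on $t$. Proposition \ref{p:formula} now gives
\[
\rho_{\xi'}(m\theta)=u\,c(\xi',\theta)\,m.
\]
Since $E$ is a faithful $\hat\cO_{S,s}$-module, the claim follows.

If $y$ is vertical, then $\Res_\xi(\omega)=(-1)^da^{-1}c(\xi,a\omega)$, and we are done. If $y$ is horizontal, then $Q\otimes_B\cO_{X,\xi}=\prod_\eta\cO_{X,\fl{\xi,\eta}}$, where $\eta$ runs over the generic points specializing to $y$. For a fibre flag $\xi$ this gives $\Res_\xi(\omega)=\sum_\eta c(\fl{\xi,\eta},\omega)$, and we are done again.

Finally, let $S$ be Dedekind with function field $K$, and let $\xi$ be mixed. Take for $\cK_S$ the resolution $K\to\bigoplus_sK/\cO_{S,s}$ of $\cO_S$, so that $\cK_X(\eta)=\Omega_\eta$. Proposition \ref{p:formula} gives, for all $a\in K$,
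\[
\sum_\eta\rho_{\fl{\xi,\eta}}(a\omega)=u\,a\Res_\xi(\omega)\quad\text{in }K_{s_0}/\hat\cO_{S,s_0},
\]
where $u$ is a unit independent of $t$. These values determine $\Res_\xi(\omega)$.
\end{proof}

\begin{proposition}\label{p:local}
Let $\xi$ be a single test flag for $y$, and let $\omega\in\Omega_y$.
\begin{enumerate}
\item If $y$ is horizontal, then $\omega\in\omega_{\pi,y}$ if and only if $\Res_\xi(f\omega)=0$ for all $f\in\cO_{X,y}$.
\item If $y$ is vertical and $\omega$ is bounded at $y$, then $\omega\in\omega_{\pi,y}$ if and only if $\Res_\xi(f\omega)\in\hat\cO_{S,\pi(y)}$ for all $f\in\cO_{X,y}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $\cO_{X,\xi}$ is faithfully flat over $\cO_{X,y}$. As an $\cO_{P,\zeta}$-module it is generated by $\cO_{X,y}$, since it is a quotient of $A\otimes_B\cO_{P,\zeta}$. So \eqref{e:completed} shows that $\omega\in\omega_{\pi,y}$ if and only if $\lambda^\omega_\xi(f)\in\cO_{P,\zeta}$ for all $f\in\cO_{X,y}$. This condition clearly implies the stated conditions on residues.

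Conversely, fix $f$ and put $h=\lambda^\omega_\xi(f)$. If $\mu$ is a Laurent monomial in $t_1,\dots,t_d$ which is regular at $t(y)$, then
\[
\coeft(\mu h)=\pm\Res_\xi(\mu f\omega).
\]
In case (1) we may take any $\mu$ whose exponent of $t_d$ is non-negative. Hence the polar part of $h$ in $t_d$ vanishes, and $h\in D[[t_d]]$.

In case (2) we may take any $\mu$, so all coefficients of $h$ lie in $\hat R_s$. Write $h=h'/a$, with $h'\in\Lambda=\Lambda_d(R_s)$ and $a\in R_s$ a non-zero-divisor. The coefficients of $h'$ lie in $a\hat R_s$. Dividing coefficient by coefficient modulo $\m_s^N$ shows that $h'\in a\Lambda+\m_s^N\Lambda$ for every $N$. As $\Lambda$ is a Noetherian local ring with maximal ideal $\m_s\Lambda$, Krull's theorem gives $h'\in a\Lambda$. So $h\in\Lambda$.
\end{proof}

\subsection{The main theorem}
We can now prove theorem \ref{t:intro1}.

\begin{theorem}\label{t:sheaf}
Choose a test flag $\xi(y)$ for each horizontal or vertical point $y$. For $U\subseteq X$ open and $\omega\in\Omega(U)$, consider the conditions
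\begin{itemize}
\item[(H)] $\Res_{\xi(y)}(f\omega)=0$ for all horizontal $y\in U$ and $f\in\cO_{X,y}$;
\item[(V)] $\Res_{\xi(y)}(f\omega)\in\hat\cO_{S,\pi(y)}$ for all vertical $y\in U$ and $f\in\cO_{X,y}$.
\end{itemize}
If \textup{(H)} holds, then $\omega$ is bounded at every vertical $y\in U$, so that \textup{(V)} makes sense. The form $\omega$ lies in $\omega_\pi(U)$ if and only if both conditions hold.
\end{theorem}
\begin{proof}
The conditions are necessary by proposition \ref{p:local}.

Let $\mathcal F$ be the coherent subsheaf of $(\Omega/\omega_\pi)|_U$ generated by $\omega$, and assume (H). By proposition \ref{p:local}, $\mathcal F$ vanishes at the horizontal points. By lemma \ref{l:ass}, all its associated points are therefore vertical, so its support misses the generic fibres. Since $S$ has no embedded points, $\mathcal F$ is locally killed by a non-zero-divisor of $\cO_S$. This is the required boundedness.

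If (V) also holds, then $\mathcal F$ vanishes at the vertical points too. It then has no associated points, so it is zero.
\end{proof}

\begin{corollary}\label{c:dedekind}
Let $\cO_K$ be any Dedekind domain, and let $\pi:X\to\Spec\cO_K$ be flat, separated and of finite type, with generic fibre generically smooth and of pure dimension $d$. Suppose that $\pi$ is proper, or that $\cO_K$ has infinitely many primes. Then
\[
\omega_\pi(U)=\bigl\{\omega\in\Omega(U):\Res_\xi(f\omega)\in\hat\cO_{K,\pi(x_0)}\text{ for all $\xi$ and all }f\in\cO_{X,y}\bigr\}.
\]
Here $\xi=\fl{x_0,\dots,x_d=y}$ runs over the admissible flags with $y\in U$ of codimension one and $x_0$ in a closed fibre. One such flag for each $y$ suffices.
\end{corollary}
\begin{proof}
The fibres have dimension $\le d$ by \eqref{e:dim}. Under either hypothesis, the closure of a horizontal point $y$ meets a closed fibre, so $y$ has a mixed test flag $\xi$. The residues $\Res_\xi(f\omega)$, for $f\in\cO_{X,y}$, form a $K$-subspace of $K_{\pi(x_0)}$. They are therefore all integral if and only if they are all zero. Now apply theorem \ref{t:sheaf}.
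\end{proof}

\begin{remark}
In the setting of \cite{M1}, the ring $Q\otimes_B\cO_{X,\fl{x,y}}$ is the product of the two-dimensional local fields at $x\in y$. It is finite over $K_s((t))$ or $K_s\cur t$. Morrow's residues commute with traces \cite[\S2]{M1}, and on these two fields they are $\coeft$ and $-\coeft$ respectively. Hence $\Res_{\fl{x,y}}=\Res_{x,y}$, and the corollary recovers his theorem.

We allow $x_0$ to lie outside $U$. This is necessary when $\cO_K$ is semi-local, since $U$ may then be the generic fibre. When $\cO_K$ has infinitely many primes, the flags can be chosen inside $U$.
\end{remark}

\begin{example}
Let $X=\Spec\bZ[T,W]/(W^2-p^2T)$, which is not normal at $y=(p,W)$. Let $\xi$ be the flag given by $y$ and the point $T=0$ on it, and let $\omega=dT/2W$. An element of $\cO_{X,y}$ has the form $f=a+bW$ with $a,b\in\bZ[T]_{(p)}$, and $\Res_\xi(f\omega)=-\coeft(b)\in\bZ_p$. Thus $\omega\in\omega_{\pi,y}$. On the normalisation, the additional test function $p/W$ gives the residue $-1/p$. So $\omega$ is not a section of the dualizing sheaf of the normalisation.
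\end{example}

\begin{remark}
We comment on the sharpness of theorem \ref{t:sheaf}.
\begin{enumerate}
\item If $S$ satisfies Serre's condition $S_2$, then every horizontal or vertical point $y$ has codimension one, and none can be omitted. Indeed, $\Omega_y/\omega_{\pi,y}$ is discrete, and it is non-zero by Nakayama's lemma. So near $y$ there is a form whose class in $\Omega/\omega_\pi$ has support exactly $\bar y$. This form fails only the test at $y$.
\item The hypothesis on embedded points is needed for $\omega_\pi$ to be a subsheaf of $\Omega$, as the case $X=S$ shows.
\item Generic smoothness serves only to write the elements of $\omega_{\pi,\eta}$ as forms. Suppose merely that the generic points $\eta$ of $X$ lie over generic points of $S$ and have $q(\eta)=d$. The same proofs then apply to $\Omega(U)=\bigoplus_\eta\omega_{\pi,\eta}$, using any coordinates adapted on $X$.
\end{enumerate}
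\end{remark}

\section{The dualizing complex in terms of residues}\label{s:complex}

Let $S$ have a residual complex $\cK_S=\bigoplus_sE(s)$, and let $\pi:X\to S$ be any $S$-scheme. It may be non-reduced or non-flat, and its fibre dimension may vary.

\subsection{Residue systems}

\begin{definition}
Let $x\in X$ lie over $s$, and put $P=\bA_S^{q(x)}$. A \emph{residue system at $x$} is a family of maps
\[
\phi_\xi:\cO_{X,x}\to E(\pi(x_0)),
\]
indexed by the admissible flags $\xi$ with top $x$, with the following property. Whenever two such flags $\xi,\xi'$ (possibly equal) lie in a common affine open set, there exist coordinates $t$ adapted to both and a continuous $\cO_{P,\gamma_s}$-linear map $\lambda:\cO_{X,x}\to E(s)\otimes\cO_{P,\gamma_s}$ such that
\[
\phi_\xi(f)=\res^E_{t(\xi)}\lambda_\xi(f),\qquad\phi_{\xi'}(f)=\res^E_{t(\xi')}\lambda_{\xi'}(f)\qquad(f\in\cO_{X,x}).
\]
The set of residue systems at $x$ is denoted $\cR(x)$. For $g\in\cO_{X,x}$ we put $(g\phi)_\xi(f)=\phi_\xi(gf)$.
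\end{definition}

The definition involves only $\cK_S$, completions, and coefficients of Laurent series.

\begin{proposition}\label{p:systems}
The map sending $\theta$ to the family $\bigl(f\mapsto\rho_\xi(f\theta)\bigr)_\xi$ is a bijection $\cK_X(x)\to\cR(x)$. In particular $\cR(x)$ is an $\cO_{X,x}$-module, and it is an injective hull of $k(x)$. A residue system is determined by any one of its members.
\end{proposition}
\begin{proof}
The family is a residue system by lemma \ref{l:coords} and proposition \ref{p:formula}. Each of its members determines $\theta$, by lemma \ref{l:nondeg}.

Conversely, let $\phi$ be a residue system. By the same results, for each $\xi$ there is a unique $\theta_\xi\in\cK_X(x)$ with $\phi_\xi(f)=\rho_\xi(f\theta_\xi)$ for all $f$. Moreover $\theta_\xi=\theta_{\xi'}$ whenever $\xi$ and $\xi'$ lie in a common affine open set. Given any two flags, lying in affine open sets $U$ and $U'$, there is a fibre flag with top $x$ inside $U\cap U'$. Hence $\theta_\xi$ is independent of $\xi$.
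\end{proof}

\subsection{The coboundary}
Regard $\cR(x)$ as a constant sheaf on $\bar x$, placed in degree $-\dim\pi(x)-q(x)$, and put $\cR_X=\bigoplus_x\cR(x)$. An $\cO_X$-linear endomorphism $\delta$ of degree one has $\cO_{X,y}$-linear components $\delta_{x,y}:\cR(x)\to\cR(y)$, where $y$ runs over the immediate specializations of $x$. For a given $\phi$, only finitely many $\delta_{x,y}\phi$ are non-zero.

The following is theorem \ref{t:intro2}.

\begin{theorem}\label{t:complex}
There is exactly one $\cO_X$-linear endomorphism $\delta$ of $\cR_X$, of degree one, such that $\delta^2=0$ and
\begin{equation}\label{e:restrict}
(\delta_{x,y}\phi)_\xi(f)=\phi_{\fl{\xi,x}}(f)\qquad(f\in\cO_{X,y})
\end{equation}
whenever $\xi$ has top $y$ and $\fl{\xi,x}$ is admissible. The bijections of proposition \ref{p:systems} form an isomorphism of complexes $\cK_X\cong(\cR_X,\delta)$.

Formula \eqref{e:restrict} determines $\delta_{x,y}$ when $\pi(y)$ is equal to $\pi(x)$ or is an immediate specialization of it. All other components are given by the recursion \eqref{e:recursion} below.
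\end{theorem}
\begin{proof}
Transport the differential of $\cK_X$ to $\cR_X$. It satisfies \eqref{e:restrict}, because $\rho_{\fl{\xi,x}}=\rho_\xi\circ\delta_{x,y}$. It remains to show that, for any $\delta$ as in the statement, each $\delta_{x,y}$ can be computed from \eqref{e:restrict} and $\delta^2=0$. We use induction on $q(y)$.

Fix a fibre flag $\xi$ with top $y$. By proposition \ref{p:systems} it is enough to compute $(\delta_{x,y}\phi)_\xi(f)$ for $f\in\cO_{X,y}$. Put $c=\dim\pi(x)-\dim\pi(y)$. From $\dim x=\dim y+1$ we get
\[
q(y)=q(x)+c-1.
\]
If $c\le1$, then $\fl{\xi,x}$ is admissible and \eqref{e:restrict} applies. This includes the case $q(y)=0$.

Now let $c\ge2$. Write $\xi=\fl{\xi',y}$, and let $z$ be the top of $\xi'$. Linearity and \eqref{e:restrict} give
\[
(\delta_{x,y}\phi)_\xi(f)=\bigl(\delta_{y,z}\delta_{x,y}(f\phi)\bigr)_{\xi'}(1).
\]
Consider the points strictly between $x$ and $z$. Those lying over $\pi(y)$ are generic points of $\bar x\cap X_{\pi(y)}$, so there are finitely many of them, say $y=y_1,\dots,y_k$. Choose $N$ so that $\m_{y_i}^N$ kills $\delta_{x,y_i}(f\phi)$ for each $i$. By the Chinese remainder theorem, the semi-local ring of $X$ at $y_1,\dots,y_k$ contains an element $e$ with
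\[
e\equiv1\bmod\m_{y_1}^N,\qquad e\equiv0\bmod\m_{y_i}^N\quad(i>1).
\]
Then $\delta_{x,y}(ef\phi)=\delta_{x,y}(f\phi)$, while $\delta_{x,y_i}(ef\phi)=0$ for $i>1$. The component at $z$ of the equation $\delta^2(ef\phi)=0$ therefore gives
\begin{equation}\label{e:recursion}
(\delta_{x,y}\phi)_\xi(f)=-\sum_w\bigl(\delta_{w,z}\delta_{x,w}(ef\phi)\bigr)_{\xi'}(1).
\end{equation}
The sum runs over the points $w$ strictly between $x$ and $z$ with $\pi(w)\neq\pi(z)$, and it has finitely many non-zero terms.

For such a point $w$ we have $\dim w=\dim z+1$ and $\dim\pi(w)\ge\dim\pi(z)+1$. Hence $q(w)\le q(z)<q(y)$. So every component on the right of \eqref{e:recursion} is known by induction. Given two differentials as in the statement, we may choose $N$ large enough for both, and \eqref{e:recursion} then shows that they agree.
\end{proof}

\begin{corollary}
Let $\cO_K$ be a Dedekind domain, for instance $\bZ$ or a discrete valuation ring, and let $\cK_S$ be the resolution $K\to\bigoplus_sK/\cO_{K,s}$ of $\cO_K$. For every separated scheme $\pi:X\to\Spec\cO_K$ of finite type, the dualizing complex $\pi^!\cO_K$ is represented by the complex of injectives $\cR_X$. Every component of its differential is given by the restriction formula \eqref{e:restrict}.
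\end{corollary}
\begin{proof}
Apply theorem \ref{t:complex}. The case $c\ge2$ does not occur over a one-dimensional base.
\end{proof}

\begin{thebibliography}{LNS}

\bibitem[B]{B} A.~A. Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. 14 (1980), 34--35.

\bibitem[C]{C} B. Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[CD]{CD} W. Czerniawska and P. Dolce, \emph{Adelic geometry on arithmetic surfaces II: completed adeles and idelic Arakelov intersection theory}, arXiv:1906.03745.

\bibitem[Ha]{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hg]{Hg} I-C. Huang, \emph{An explicit construction of residual complexes}, J. Algebra 225 (2000), 698--739.

\bibitem[Hu]{Hu} R. H\"ubl, \emph{Residues of regular and meromorphic differential forms}, Math. Ann. 300 (1994), 605--628.

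\bibitem[HS]{HS} R. H\"ubl and P. Sastry, \emph{Regular differential forms and relative duality}, Amer. J. Math. 115 (1993), 749--787.

\bibitem[KW]{KW} E. Kunz and R. Waldi, \emph{Regular differential forms}, Contemp. Math. 79, Amer. Math. Soc., 1988.

\bibitem[Lip]{Lip} J. Lipman, \emph{Notes on derived functors and Grothendieck duality}, in Lecture Notes in Math. 1960, Springer, 2009.

\bibitem[LNS]{LNS} J. Lipman, S. Nayak and P. Sastry, \emph{Variance and duality for Cousin complexes on formal schemes}, Contemp. Math. 375, Amer. Math. Soc., 2005.

\bibitem[Liu]{Liu} D. Liu, \emph{Residues and duality on semi-local two-dimensional adeles}, arXiv:1505.01261.

\bibitem[Lo]{Lo} V.~G. Lomadze, \emph{On residues in algebraic geometry}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 1258--1287.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1989.

\bibitem[M1]{M1} M. Morrow, \emph{An explicit approach to residues on and dualizing sheaves of arithmetic surfaces}, New York J. Math. 16 (2010), 575--627.

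\bibitem[M2]{M2} M. Morrow, \emph{Grothendieck's trace map for arithmetic surfaces via residues and higher ad\`eles}, Algebra Number Theory 6 (2012), 1503--1536.

\bibitem[NS]{NS} S. Nayak and P. Sastry, \emph{Grothendieck duality and transitivity II: traces and residues via Verdier's isomorphism}, arXiv:1903.01783.

\bibitem[O]{O} D.~V. Osipov, \emph{Adele constructions of direct images of differentials and symbols}, Sb. Math. 188 (1997), 697--723.

\bibitem[P]{P} A.~N. Parshin, \emph{On the arithmetic of two-dimensional schemes I}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 736--773.

\bibitem[SY]{SY} P. Sastry and A. Yekutieli, \emph{On residue complexes, dualizing sheaves and local cohomology modules}, Israel J. Math. 90 (1995), 325--348.

\bibitem[Y1]{Y1} A. Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque 208 (1992).

\bibitem[Y2]{Y2} A. Yekutieli, \emph{Residues and differential operators on schemes}, Duke Math. J. 95 (1998), 305--341.

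\bibitem[Y3]{Y3} A. Yekutieli, \emph{Smooth formal embeddings and the residue complex}, Canad. J. Math. 50 (1998), 863--896.

\end{thebibliography}

\end{document}
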